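\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step (#1).} \emph{#2.}}

\begin{document}

\title{Invariance of plurigenera and two division lemmata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G05; Secondary 32J18, 32L10, 32D15}
\keywords{Plurigenera, Moishezon manifolds, canonical singularities, $L^2$ extension}

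\begin{abstract}
We give a short proof of the theorem of Rao and Tsai that the plurigenera are constant in a smooth family of Moishezon manifolds, and in a flat family of varieties with canonical singularities of which uncountably many are of general type. Earlier proofs make the family bimeromorphic to a projective one and then quote Takayama's invariance theorem. We do neither. Two elementary lemmata, both proved by dividing by the base parameter, reduce the problem to P\u{a}un's iteration of the Ohsawa--Takegoshi theorem, which we carry out on the smooth locus of the given family.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: main theorem and background}

For $m\geq1$, the \emph{$m$-genus} $P_m(X)$ of a compact complex variety $X$ is the number $h^0(S,mK_S)$, where $S$ is any nonsingular model of $X$. Y.-T. Siu proved that it is constant in a smooth projective family. His proof uses an ample line bundle on the total space, and J.-P. Demailly asked whether one can do without it (see \cite[Question 1.1]{RT}).

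\begin{quest}[Demailly]\label{quest}
Are the plurigenera constant in a smooth family of compact complex manifolds if one knows only that each fiber is projective?
\end{quest}

S. Rao and I-H. Tsai \cite{RT} showed that they are, in a more general setting. The purpose of this paper is to give a short and direct proof of their theorem.

A \emph{variety} is a reduced and irreducible complex space. A \emph{family} is a proper surjective holomorphic map $\pi:\X\to\Delta$ with connected fibers from a variety of dimension $n+1\geq2$ to the unit disk; such a map is flat. The fiber $X_t$ is the complex subspace defined by $\pi-t$. The family is \emph{smooth} if $\pi$ is a submersion of manifolds. Line bundles are written additively.

\subsection{Statement of the results}

\begin{mthm}[{Rao--Tsai \cite[Main Theorem 1.2]{RT}}]\label{main}
Suppose that a family $\pi:\X\to\Delta$ satisfies one of the following conditions:
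\begin{enumerate}[\upshape(i)]
\item it is smooth and all its fibers are Moishezon;
\item all its fibers have only canonical singularities, and uncountably many of them are of general type.
\end{enumerate}
Then $t\mapsto P_m(X_t)$ is constant on $\Delta$ for every $m\geq1$.
\end{mthm}

In both cases the fibers are normal and connected, so they are varieties. For any family of varieties, let $\X^\circ$ be the Zariski open set where $\X$ is smooth and $d\pi\neq0$. Then $X_t^\circ:=X_t\cap\X^\circ$ is the smooth locus of $X_t$, and it is nonempty and connected. We write $K$ for the canonical bundle of $\X^\circ$, and identify $K_{X_t^\circ}$ with $K|_{X_t^\circ}$ by $s\mapsto s\wedge d\pi$. For an $n$-tuple $g=(g_1,\dots,g_n)$ of meromorphic functions on $\X$, put
$$J(g):=dg_1\wedge\dots\wedge dg_n\wedge d\pi ,$$
a meromorphic section of $K$. The only algebraicity that we need on the total space is this:
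\begin{equation}\label{J}
J(g)\not\equiv0\ \text{ for some $n$-tuple $g$ of meromorphic functions on $\X$.}
\end{equation}

\begin{thm}\label{ext}
Let $\pi:\X\to\Delta$ be a family of varieties satisfying \eqref{J}, and let $b\in\Delta$ and $m\geq1$. If $u\in H^0(X_b^\circ,mK)$ is holomorphic on a nonsingular model of $X_b$, then $u$ is the restriction of a section in $H^0(\X^\circ,mK)$.
\end{thm}

This is a form of S. Takayama's extension theorem \cite{Ta}. What we offer is its proof, and the way Theorem \ref{main} is deduced from it.

\subsection{Strategy of the proof}
There are three steps.

The \emph{first} step is to verify \eqref{J}, by extending $n+1$ sections of a big line bundle from one very general fiber (Proposition \ref{functions}). The resulting map to $\PP^n\times\Delta$ is only generically finite, and we make no attempt to turn it into a bimeromorphic embedding.

The \emph{second} step is Theorem \ref{ext}. Division by $\pi-b$ makes $J(g)$ nonzero somewhere on the given fiber $X_b$ (Lemma \ref{div1}). This yields a Stein open subset of $\X^\circ$ of full measure that meets $X_b$. Such a set is all that the iteration of M. P\u{a}un \cite{Pa} needs for its $L^2$ extensions, so the iteration can be run on $\X^\circ$ although $\X^\circ\to\Delta$ need not be projective or even proper.

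The \emph{third} step is a second division (Lemma \ref{div2}), which shows that the rank of the restriction map $H^0(\X^\circ,mK)\to H^0(X_t^\circ,mK)$ does not depend on $t$. When the singularities are canonical, the second step says that this rank is $P_m(X_t)$.

We quote the Ohsawa--Takegoshi theorem on Stein manifolds, Grauert's coherence theorem, Cartan's Theorems A and B, resolution of singularities, and textbook facts such as those in Lemma \ref{classical}. No result of \cite{RT,Ko} is used, and no known case of the invariance of plurigenera.

\subsection{Background and related works}
The smooth projective case is due to Siu \cite{Si98,Si02}; see also H. Tsuji \cite{Ts}. P\u{a}un \cite{Pa} shortened Siu's proof to a single induction. Families with canonical singularities were studied by Y. Kawamata \cite{Ka} and N. Nakayama \cite[Chapter VI]{Na}. Takayama \cite[Theorem 1.1]{Ta} proved invariance for all such families that are \emph{Moishezon}, that is, bimeromorphic over the base to a projective family.

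Rao and Tsai prove Theorem \ref{main} by showing that $\pi$ is Moishezon, through the bimeromorphic embedding of \cite[Appendix A]{RT}, and then applying Takayama's theorem. J. Koll\'ar \cite[19--22]{Ko} gave a much shorter treatment of the Moishezon property, which uses a theorem of Du Bois--Jarraud for smooth families and the boundedness of pluricanonical maps for general type. His argument followed by \cite{Ta} is the shortest earlier proof known to us. Most of its weight lies in Takayama's theorem, whose proof treats upper and lower semi-continuity separately, and obtains the latter by semi-stable reduction and Siu's method on a projective model (see the account in \cite[\S\S\ 1.2, 1.3]{RT}).

Section \ref{proofs} replaces this whole chain, Takayama's theorem included. It needs no projective model of the family, no semi-stable reduction, no information on the singularities of $\X$, and neither of the two theorems used by Koll\'ar.

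Several of the ideas are borrowed. The line bundle in case (i) of Proposition \ref{functions} is found as in \cite[Proposition 3.15]{RT} and \cite[Theorem 21]{Ko}, and its sections are extended as at the start of \cite[Appendix A]{RT}. Steps (II) and (III) in the proof of Theorem \ref{ext} are P\u{a}un's induction and Siu's limit metric, and the passage to a Stein open set is customary in $L^2$ extension. Lemma \ref{div1} adapts the descent on the order of a Jacobian that goes back to Zariski and N\'eron; compare \cite[Lemma 2.45]{KM}, \cite[\S\ 3.3]{BLR} and \cite[Lemma 15]{Ko}. Lemma \ref{div2} is the familiar construction of the limit of a linear series, stated without properness. Our contribution is to combine these so that the argument stays on $\X^\circ$.

For smooth families, invariance has recently been proved by Y. Li--P\u{a}un--Z. Wang--X. Zhou \cite{LPWZ} when the total space is K\"ahler, and by Z. Hu--K. Liu \cite{HL} when the fibers are K\"ahler. The latter result answers Question \ref{quest} again, by way of the minimal model program and abundance. Neither contains Theorem \ref{main}, whose fibers may be singular or non-K\"ahler. Condition (i) is relaxed to uncountably many Moishezon fibers in \cite[Corollary A.2]{Ra}, by reduction to Theorem \ref{main}.

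\section{Preliminaries: varieties, sheaves and weights}

\subsection{Moishezon varieties and canonical singularities}
A compact variety of dimension $n$ is \emph{Moishezon} if it has $n$ algebraically independent meromorphic functions. A line bundle on a compact connected $n$-dimensional manifold is \emph{big} if some positive multiple has sections $s_0,\dots,s_n$ with $d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)\not\equiv0$. A compact variety is \emph{of general type} if a nonsingular model has big canonical bundle.

\begin{lemma}\label{classical}
Let $X$ be a compact variety of dimension $n$.
\begin{enumerate}[\upshape(a)]
\item Meromorphic functions $g_1,\dots,g_n$ on $X$ are algebraically dependent if and only if $dg_1\wedge\dots\wedge dg_n\equiv0$.
\item If $X$ is Moishezon, there is a modification $S\to X$ with $S$ a projective manifold.
\item If $X$ is a Moishezon manifold, then it carries a big line bundle, the bigness of a line bundle depends only on its first Chern class, and $H^1(X,\CC)\to H^1(X,\cO_X)$ is onto.
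\item If $X$ is a projective manifold, $L$ is big and $H$ is any line bundle, then $dL-H$ has a nonzero section for some $d>0$.
\end{enumerate}
\end{lemma}

These facts are classical. For (a), (b) and the first assertion of (c), see \cite[\S\ 3]{Ue} and \cite[\S\ 2.2]{MM}. The other two assertions of (c) hold on the projective manifold $S$, and pull-back to $S$ changes neither the sections of a line bundle nor the two groups $H^1$. Part (d) is Kodaira's lemma \cite[\S\ 2.2]{La}.

A normal variety $X$ has \emph{only canonical singularities} if, near each point, some reflexive power $\omega_X^{[\ell]}$ with $\ell\geq1$ has a generator $\eta$ whose pull-back to a resolution is holomorphic. If $u$ is a holomorphic $m$-canonical form on $X_{\rm reg}$, then $u^\ell$ is locally a holomorphic multiple of $\eta^m$, so $u$ too is holomorphic on the resolution. Conversely, pluricanonical forms on a resolution descend to $X_{\rm reg}$ by Hartogs' theorem. So for compact $X$ with only canonical singularities,
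\begin{equation}\label{can}
H^0(X_{\rm reg},mK_{X_{\rm reg}})=H^0(S,mK_S)\quad\text{for every resolution $S\to X$.}
\end{equation}

\subsection{Direct images over the disk}

\begin{lemma}\label{sheaf}
Let $f:W\to\Delta$ be a proper surjective holomorphic map from a connected manifold, with fibers $W_t$, and let $L$ be a line bundle on $W$. Then $H^q(W,L)=H^0(\Delta,R^qf_*L)$. The restriction $H^q(W,L)\to H^q(W_t,L|_{W_t})$ has kernel $(f-t)H^q(W,L)$, and it is onto if and only if $R^{q+1}f_*L$ has no torsion at $t$. In particular, it is onto for all but countably many $t$.
\end{lemma}

\begin{proof}
The direct images are coherent by Grauert's theorem, so Theorem B and the Leray spectral sequence give the first assertion. The second then follows from the cohomology sequence of
$$0\longrightarrow L\xrightarrow{\ f-t\ }L\longrightarrow L|_{W_t}\longrightarrow0 .$$
Finally, the torsion of a coherent sheaf on $\Delta$ has discrete support.
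\end{proof}

\subsection{Weights and $L^2$ extension}
A \emph{weight} $\varphi$ on a line bundle $F$ is the collection of local functions that represent a possibly singular Hermitian metric $e^{-\varphi}$ in holomorphic frames. It is \emph{psh} if these functions are plurisubharmonic and not identically $-\infty$. On a connected manifold, finitely many sections $U_j$ of $F$, not all zero, define the psh weight $\log\sum_j|U_j|^2$. If $U$ is an $F$-valued holomorphic form of top degree, then $|U|^2e^{-\varphi}$ is a measure. So is $e^{\varphi}$ when $F$ is the canonical bundle.

\begin{thm}[{Ohsawa--Takegoshi \cite{OT}; see also \cite{Oh,GZ}}]\label{OT}
Let $\Omega$ be a Stein manifold of dimension $n+1$, let $w:\Omega\to\Delta$ be holomorphic with $dw\neq0$ along $\Omega_0:=w^{-1}(0)$, and let $\varphi$ be a psh function on $\Omega$. For each holomorphic $n$-form $s$ on $\Omega_0$ with $\int_{\Omega_0}|s|^2e^{-\varphi}<\infty$, there is a holomorphic $(n+1)$-form $U$ on $\Omega$ with $U=s\wedge dw$ along $\Omega_0$ and
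$$\int_\Omega|U|^2e^{-\varphi}\leq C_0\int_{\Omega_0}|s|^2e^{-\varphi}.$$
The constant $C_0$ depends at most on $n$.
\end{thm}

\section{Deformation invariance of plurigenera}\label{proofs}

Throughout this section, $\pi:\X\to\Delta$ is a family whose fibers are varieties.

\subsection{Existence of meromorphic functions over total space}

\begin{prop}\label{functions}
Each of the conditions {\upshape(i)} and {\upshape(ii)} of Theorem \ref{main} implies \eqref{J}.
\end{prop}

\begin{proof}
We first find a resolution $W\to\X$, with induced map $f:W\to\Delta$, and a line bundle $L$ on $W$ that is big on $W_t$ for uncountably many regular values $t$ of $f$.

In case (ii), take any resolution and $L=K_W$. For all but countably many $t$, the fiber $W_t$ is smooth and contains no component of the exceptional set. It is then a resolution of $X_t$, with canonical bundle $L|_{W_t}$.

In case (i), take $W=\X$. By Ehresmann's theorem, each inclusion $X_t\subset\X$ is a homotopy equivalence. Since $H^2(\X,\ZZ)$ is countable, Lemma \ref{classical}(c) gives a class $c\in H^2(\X,\ZZ)$ and an uncountable set $T\subset\Delta$ such that $c|_{X_t}$ is the class of a big line bundle for $t\in T$. For every $t$, the surjection
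$$H^1(\X,\CC)=H^1(X_t,\CC)\longrightarrow H^1(X_t,\cO_{X_t})$$
factors through $H^1(\X,\cO_\X)$. By Lemma \ref{sheaf}, the sheaf $R^2\pi_*\cO_\X$ is therefore torsion free, hence a vector bundle on $\Delta$. The image of $c$ in $H^2(\X,\cO_\X)$ restricts to zero on $X_t$ for $t\in T$. By the same lemma it is a section of this vector bundle with uncountably many zeros, so it vanishes. The exponential sequence gives $c=c_1(L)$ for a line bundle $L$, which is big on $X_t$ for $t\in T$ by Lemma \ref{classical}(c).

In either case, Lemma \ref{sheaf} lets us choose a regular value $t$ such that $L|_{W_t}$ is big and $H^0(W,kL)\to H^0(W_t,kL)$ is onto for all $k\geq1$. Extend to $W$ sections $s_0,\dots,s_n$ as in the definition of bigness. The quotients $g_i=s_i/s_0$ are meromorphic on $W$, hence on $\X$, and $dg_1\wedge\dots\wedge dg_n\wedge df$ is nonzero at a general point of $W_t$.
\end{proof}

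\subsection{Two division lemmata}
In both proofs we minimize the order to which a determinant vanishes along a fiber. Orders along $X_b$ are measured along the connected smooth hypersurface $X_b^\circ\subset\X^\circ$, so $\pi-b$ has order one. A meromorphic function on $\X$ of order $\geq0$ restricts to a meromorphic function on $X_b$.

\begin{lemma}\label{div1}
Assume \eqref{J} and let $b\in\Delta$. Then $g$ can be chosen so that, along $X_b$, each $g_i$ has order $\geq0$ and $J(g)$ has order $0$.
\end{lemma}

\begin{proof}
Multiplying one $g_i$ by $\pi-b$ multiplies $J(g)$ by $\pi-b$. So there are tuples with $J(g)\not\equiv0$ whose entries all have order $\geq0$. Choose one for which the order of $J(g)$, a nonnegative integer, is least.

Suppose that this order is positive. Then $dg_1\wedge\dots\wedge dg_n\equiv0$ on $X_b$, and Lemma \ref{classical}(a) gives a nonzero polynomial $Q$ with $Q(g)|_{X_b}=0$. Take $Q$ of least degree. It is not constant, so after renumbering we have $Q_1:=\partial Q/\partial z_1\neq0$, and $Q_1(g)|_{X_b}\neq0$ by the choice of $Q$. The entries of
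$$g':=\Big(\frac{Q(g)}{\pi-b},\,g_2,\dots,g_n\Big)$$
have order $\geq0$, and $J(g')=Q_1(g)J(g)/(\pi-b)$ has order one less than $J(g)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{div2}
For any line bundle $F$ on $\X^\circ$, the rank of the restriction map $H^0(\X^\circ,F)\to H^0(X_t^\circ,F)$ is independent of $t\in\Delta$.
\end{lemma}

\begin{proof}
Suppose that the rank is at least $r\geq1$ at some point, and let $b\in\Delta$. We show that it is at least $r$ at $b$. The $r$-fold fiber product $M=\X^\circ\times_\Delta\dots\times_\Delta\X^\circ$ maps submersively onto $\Delta$ with connected fibers $M_t=(X_t^\circ)^r$, so it is a connected manifold. For $U_1,\dots,U_r\in H^0(\X^\circ,F)$, the determinant
$$D(x_1,\dots,x_r):=\det\big(U_i(x_j)\big)$$
is a holomorphic section of a line bundle on $M$. It vanishes identically on $M_t$ exactly when the $U_i$ are linearly dependent on $X_t^\circ$. So there are tuples with $D\not\equiv0$. Choose one for which the order of $D$ along $M_b$ is least.

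If the $U_i$ were dependent on $X_b^\circ$, a change by a matrix in $\mathrm{GL}_r(\CC)$ would make $U_1$ vanish there. Replacing $U_1$ by the holomorphic section $U_1/(\pi-b)$ would then lower the order of $D$. Hence they are independent on $X_b^\circ$.
\end{proof}

\subsection{Extension of pluricanonical forms}

\begin{proof}[Proof of Theorem \ref{ext}]
We may assume that $u\neq0$ and, after an automorphism of $\Delta$, that $b=0$. Choose $g$ as in Lemma \ref{div1}. Let $Y\subset\X^\circ$ be the open set on which the meromorphic map $G=[1:g_1:\dots:g_n]$ to $\PP^n$ is holomorphic. It is connected, and $\X^\circ\setminus Y$ is analytic of codimension at least two. By Hartogs' theorem it suffices to extend $u$ to $Y$.

The functions $g_i|_{X_0}$ are algebraically independent. Lemma \ref{classical}(b), applied to the graph of $G|_{X_0}$, gives a modification $\nu:S\to X_0$ from a projective manifold such that $G_S:=G\circ\nu$ is holomorphic. This map is generically finite. Pluricanonical forms are the same on all nonsingular models, so $u\in H^0(S,mK_S)$.

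\step{I}{$L^2$ extension on $Y$}
Let $\Sigma\subset\X$ be the union of $\X\setminus\X^\circ$, the polar sets of the $g_i$, and a proper analytic subset of $X_0$ over whose complement $\nu$ is biholomorphic. Put
$$V:=\{x\in\X\setminus\Sigma:\ J(g)(x)\neq0\}.$$
This is a Zariski open subset of $Y$, and it contains a point $x_0$ of $X_0$ by the choice of $g$.

Let $\Gamma\subset\X\times\CC^n$ be the closure of the graph of $g$, an analytic set. The map
$$\Phi:\Gamma\to\CC^n\times\Delta,\qquad(x,z)\mapsto(z,\pi(x)),$$
is proper because $\pi$ is. We regard $V$ also as an open subset of $\Gamma$. Its complement $Z$ is analytic, being the union of the preimage of $\Sigma$ and the set where $\Phi$ is not an immersion. Let $\mathcal I_Z$ be its ideal sheaf.

The point $x_0$ is isolated in its $\Phi$-fiber. So the function equal to $1$ near $x_0$ and to $0$ near the rest of that fiber is a germ of the coherent sheaf $\Phi_*\mathcal I_Z$. By Theorem A this sheaf is globally generated, and hence there is $h\in H^0(\Gamma,\mathcal I_Z)$ with $h(x_0)\neq0$. Set
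$$\Omega:=\{h\neq0\}\subset V,\qquad\Omega_0:=\Omega\cap X_0 .$$
The manifold $\Omega$ is Stein, since $(\Phi,1/h):\Omega\to\CC^n\times\Delta\times\CC$ is a proper immersion. The bundles $K$ and $G^*\cO(1)$ are trivialized on $\Omega$ by $J(g)$ and by the first homogeneous coordinate. Through $\nu$, we regard $\Omega_0$ as a nonempty open subset of $S$.

Now let $F$ be a line bundle on $Y$ that is trivial on $\Omega$, and let $\varphi$ be a psh weight on $F$. We claim that every $s\in H^0(\Omega_0,K+F)$ with $\int_{\Omega_0}|s|^2e^{-\varphi}<\infty$ has an extension
\begin{equation}\label{L2}
U\in H^0(Y,K+F)\quad\text{with}\quad\int_Y|U|^2e^{-\varphi}\leq C_0\int_{\Omega_0}|s|^2e^{-\varphi}.
\end{equation}
Theorem \ref{OT} provides $U$ on $\Omega$. As $\varphi$ is locally bounded above, $U$ is square integrable near every point of $Y$. It therefore extends holomorphically across the proper analytic subset $V\setminus\Omega$ of $V$, and then across the proper analytic subset $Y\setminus V$ of $Y$. This proves the claim.

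\step{II}{P\u{a}un's induction}
Choose an ample line bundle $H$ on $S$ such that $rK_S+H$ is globally generated for $0\leq r<m$, and let $(\tau_{r,j})_j$ be a basis of $H^0(S,rK_S+H)$. Since $G_S^*\cO(1)$ is big, Lemma \ref{classical}(d) gives $d>0$ and a nonzero section $\sigma$ of $G_S^*\cO(d)-H$. Put $A:=G^*\cO(d)$ on $Y$ and $A_S:=G_S^*\cO(d)$ on $S$. The Fubini--Study weight of $\cO(d)$ pulls back to smooth psh weights $\varphi_0$ on $A$ and $\psi_0$ on $A_S$, which agree on $\Omega_0$.

For $p=km+r\geq1$ with $0\leq r<m$, define
$$s_{p,j}:=\sigma\,u^k\,\tau_{r,j}\in H^0(S,pK_S+A_S),\qquad\psi_p:=\log\sum_j|s_{p,j}|^2 .$$
Away from the zeros of $\sigma u$, the measure $e^{\psi_{p+1}-\psi_p}$ equals
$$\frac{\sum_j|\tau_{r+1,j}|^2}{\sum_j|\tau_{r,j}|^2}\quad\text{if }r<m-1,\qquad\qquad
\frac{|u|^2\sum_j|\tau_{0,j}|^2}{\sum_j|\tau_{m-1,j}|^2}\quad\text{if }r=m-1 .$$
These $m$ measures and $e^{\psi_1-\psi_0}$ are smooth on the compact manifold $S$. So there is a constant $C_1$ with $\int_Se^{\psi_{p+1}-\psi_p}\leq C_1$ for all $p\geq0$.

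Suppose that $\varphi_p$ is a psh weight on $pK+A$ over $Y$ that equals $\psi_p$ on $\Omega_0$, as is the case for $p=0$. Extend each $s_{p+1,j}$ to a section $U_{p+1,j}$ by \eqref{L2}, using the weight $\varphi_p$. Then $\varphi_{p+1}:=\log\sum_j|U_{p+1,j}|^2$ is a psh weight on $(p+1)K+A$ that equals $\psi_{p+1}$ on $\Omega_0$. This defines $\varphi_p$ for all $p$, and summing the estimates over $j$ gives
\begin{equation}\label{tower}
\int_Ye^{\varphi_{p+1}-\varphi_p}\leq C_0C_1\qquad(p\geq0).
\end{equation}

\step{III}{The limit weight}
By the convexity of the exponential and \eqref{tower},
$$\int_Ye^{(\varphi_p-\varphi_0)/p}\leq\frac1p\sum_{q=0}^{p-1}\int_Ye^{\varphi_{q+1}-\varphi_q}\leq C_0C_1 .$$
In a coordinate chart of $Y$ with a frame of $A$, the function $\varphi_0$ is smooth and the functions $e^{\varphi_p/p}$ are psh. The sub-mean value inequality thus bounds $\varphi_p/p$ from above on compact subsets, uniformly in $p$. Let $\varphi$ be the upper semi-continuous regularization of $\limsup_p\varphi_p/p$. The transition functions of $A$ enter $\varphi_p/p$ with the factor $1/p$, so $\varphi$ is a weight on $K$. It is psh or identically $-\infty$. On $\Omega_0$, away from the zeros of $\sigma u$, we have
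$$\varphi\geq\lim_{p\to\infty}\frac{\psi_p}{p}=\frac1m\log|u|^2 .$$
Hence $\varphi$ is psh, and
$$\int_{\Omega_0}|u|^2e^{-(m-1)\varphi}\leq\int_S|u|^{2/m}<\infty .$$
Now \eqref{L2}, with $F=(m-1)K$, gives $U\in H^0(Y,mK)=H^0(\X^\circ,mK)$ that equals $u$ on $\Omega_0$. By the identity theorem it equals $u$ on $X_0^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Condition \eqref{J} holds by Proposition \ref{functions}, and in both cases the fibers have only canonical singularities. By \eqref{can} and Theorem \ref{ext}, the restriction map
$$H^0(\X^\circ,mK)\longrightarrow H^0(X_t^\circ,mK)$$
is onto for every $t\in\Delta$, and its target has dimension $P_m(X_t)$. By Lemma \ref{div2}, its rank does not depend on $t$.\qed

\begin{rem}
Conditions (i) and (ii) were used only to obtain \eqref{J} and \eqref{can}. Locally over the base, a Moishezon family is bimeromorphic to a subvariety of some $\PP^N\times\Delta$, and $n$ suitable affine coordinates then satisfy \eqref{J}. So the argument also proves Takayama's theorem \cite[Theorem 1.1]{Ta}.
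\end{rem}

\end{document}
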